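\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\tha}{\theta}
\newcommand{\F}{\mathcal F}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Critical scaling limit of the 8VSOS model]
{The critical scaling limit of the 8VSOS model\\ with domain wall boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
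We determine the finite-size scaling function of the 8VSOS model with domain wall boundary conditions, at every point of the disordered regime of the six-vertex model. If the nome tends to zero at the critical rate as the lattice grows, the partition function, divided by its critical value and an explicit bulk factor, converges to an explicit entire function. Laurent coefficients in the dynamical parameter converge to a solution of the Toda equation. As an application, we show that the numbers of squares of each colour in a random three-colouring satisfy a mod-Gaussian limit theorem governed by a Painlev\'e III tau function.
\end{abstract}

\maketitle

\section{Introduction}

Colour the squares of an $(n+1)\times(n+1)$ board by residues modulo $3$, so that neighbours have different colours. Require that two given opposite corners have colour $0$, and that the colour goes up by one at each step along the sides leaving these corners. Such colourings encode $n\times n$ alternating sign matrices, which were enumerated by Zeilberger \cite{z} and Kuperberg \cite{k}. Kuperberg's proof rests on the Izergin--Korepin determinant \cite{i} for the six-vertex model with domain wall boundary conditions. In the disordered regime, the same determinant led to the free energy \cite{kz,zj} and then to precise asymptotics of the partition function \cite{bf}. Limit shapes have been obtained recently \cite{bu,bo}.

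The disordered six-vertex model is critical. Baxter's 8VSOS model \cite{b2} is an off-critical deformation of it, with two more parameters: a nome $p$ and a dynamical parameter $\la$. At the point relevant for alternating sign matrices, the deformation gives separate weights to the three colours \cite{b1}. Rosengren \cite{r1} extended the Izergin--Korepin formula to the 8VSOS model. His stated aims were to understand the dynamical parameter and to approach the thermodynamic limit. In \cite{r2} he conjectured a formula for the free energy of the three-colour model, which is singular at equal colour weights.

Our aim is to describe this phase transition exactly, for all values of the parameters. Let the six-vertex model have anisotropy $\Delta=-\cos\pi\eta$, where $0<\eta<1$. We show that the transition takes place in the window where $\la$ and $p/\la$ are of order $n^{-\eta}$. After removing an explicit bulk factor, the partition function converges there to an entire function
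$$\tau_0(s)=1-\frac{\Gamma(2-\eta)^2}{4\,\Gamma(\eta)^2}\,s^2+\dotsb$$
of a single variable $s$, proportional to $pn^{2\eta}$. We give the whole series, as well as its asymptotics for $s\to+\infty$. The dynamical parameter turns out to be dual to the site of a Toda chain: in a range of $k$ that depends on $\eta$, the coefficient of $\la^k$ converges after rescaling to the $k$th tau function of the chain.

To illustrate, let $k_i$ be the number of squares of colour $i$ in a uniformly random colouring, and put $S_n=k_0+k_1\om+k_2\om^2$, where $\om=e^{2\pi i/3}$. The mean of $S_n$ was found in \cite{r1}. We prove that
\begin{equation}\label{mg}
\lim_{n\to\infty}e^{-n^{2/3}xy/3}\,\mathbb E\exp\left(\frac{xS_n+y\bar S_n}{n^{2/3}}\right)=e^{-(x^3+y^3)/18}\,\tau_0(xy),
\end{equation}
where $\eta=2/3$. In this case, $\tau_0$ is a tau function of Painlev\'e III.

The paper is organized as follows. In \S\ref{ms} we define the model and write Rosengren's formula in terms of Hankel determinants. The functions $\tau_k$ are introduced in \S\ref{ts}, and \S\ref{rs} contains our main result, Theorem \ref{mt}, with two complements. The proofs occupy \S\S\ref{ps}--\ref{es}. They depend on the observation that each Hankel determinant has a contour on which its weight is a Meixner--Pollaczek weight times a function with positive real part. The elliptic deformation is then a perturbation of bounded trace norm throughout the critical window. Three-colourings are treated in \S\ref{cs}.

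Let us mention the closest earlier work. Near-critical limits are known for free fermions; see \cite{ba} for the two-periodic Aztec diamond and \cite{bmr} for the relation of dimers to the sine-Gordon model. We are not aware of an earlier rigorous computation of a scaling function like ours away from the free fermion point. For the periodic eight-vertex model at its supersymmetric point, Bazhanov and Mangazeev \cite{bm} arrived at Painlev\'e III in a scaling limit of eigenvalues of the $Q$-operator. For finite $n$, the three-colour partition function is related to Painlev\'e VI \cite{r3}. Both connections are special to cubic roots of unity. As for the method, writing the homogeneous determinant as a moment determinant goes back to \cite{zj}, and Meixner--Pollaczek polynomials were used to turn it into a Fredholm determinant in \cite{cp}. The expansion in Cauchy determinants in \S\ref{hs} is of the same type as in \cite{gl}.

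\section{The 8VSOS model}\label{ms}

We fix $0<\eta<1$ and $0<\ph<\pi$, and put
$$g=1-\eta,\qquad q^x=e^{2\pi i\eta x},\qquad z^x=e^{-2i\eta\ph x}.$$
All constants may depend on $\eta$ and $\ph$. For $|p|<1$, let
$$\tha(x)=\prod_{j\geq0}(1-p^jx)(1-p^{j+1}/x),\qquad (p;p)_\infty=\prod_{j\geq 1}(1-p^j).$$
We need the classical expansions
\begin{gather}
\label{tp}(p;p)_\infty\,\tha(x)=\sum_{j\in\mathbb Z}(-1)^jp^{\binom j2}x^j,\\
\label{kr}F(x):=\frac{(p;p)_\infty^2\tha(\ga x)}{\tha(\ga)\tha(x)}=\sum_{m\in\mathbb Z}\frac{x^m}{1-\ga p^m},\qquad |p|<|x|<1.
\end{gather}

A \emph{state} is an integer matrix $(h_{ij})_{i,j=0}^n$ in which neighbouring entries differ by $1$, with $h_{0j}=h_{j0}=j$ and $h_{nj}=h_{jn}=n-j$. We give a block $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of adjacent entries the weight $\tha(qz)/\tha(q)$ if $d\neq a$. If $d=a$, the weight is
$$\frac{\tha(z)\tha(\la q^{a+1})}{\tha(q)\tha(\la q^a)},\qquad
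\frac{q\,\tha(z)\tha(\la q^{a-1})}{\tha(q)\tha(\la q^a)},\qquad
\frac{\tha(\la q^az)}{\tha(\la q^a)},\qquad
\frac{z\,\tha(\la q^a/z)}{\tha(\la q^a)}$$
for $(b-a,c-a)=(1,-1)$, $(-1,1)$, $(-1,-1)$, $(1,1)$, respectively. The partition function $Z_n$ is the sum over all states of the product of the weights of all blocks. It is denoted $\tilde Z_n(z,\dots,z;1,\dots,1;\la)$ in \cite{r1}.

We write $p=\la\mu$ and view $Z_n=Z_n(\la,\mu)$ as a holomorphic function in the bidisc $|\la|,|\mu|<1$. At the origin we have, up to a factor that is the same for all states, the six-vertex model with weights
$$\sin\eta(\pi-\ph),\qquad \sin\eta\ph,\qquad \sin\pi\eta.$$
These cover the disordered regime, and in particular $Z_n(0,0)\neq0$. The model remains positive when $\mu=\bar\la$.

Introduce the bulk factor
$$W(p)=\frac{(1-q)\,\tha(z)\tha(qz)}{(1-z)(1-qz)(p;p)_\infty^2\tha(q)},$$
which is holomorphic and non-zero for $|p|<1$, with $W(0)=1$. We will study the normalized partition function and its Laurent coefficients,
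$$Q_n(\la,\mu)=\frac{Z_n(\la,\mu)}{\tha(\la q^n)W(p)^{n^2}Z_n(0,0)}=\sum_{k\in\mathbb Z}Q_n^{(k)}(p)\,\la^k.$$

With $\partial=x\,d/dx$ and $\si\in\mathbb R$, let
$$f_\si(x)=F(x)-q^{-\si}F(qx),\qquad D_\si(\ga,p)=\det_{0\leq i,j\leq n-1}\big(\partial^{i+j}f_\si(z)\big).$$
We write $f_\si^\circ$ and $D_\si^\circ$ for the same objects with $F(x)$ replaced by $1/(1-x)$. They all have period $1/\eta$ in $\si$.

\begin{lemma}\label{rl}
For $|\la|,|\mu|<1$ and generic $\ga$,
\begin{equation}\label{ri}
\tha(\la\ga q^nz^n)\,Q_n(\la,\mu)=\frac{\tha(\ga)}{(p;p)_\infty^2}\sum_{k\in\mathbb Z}\frac{\la^kq^{nk}}{1-\ga p^k}\frac{D_k(\ga,p)}{D_0^\circ}.
\end{equation}
\end{lemma}

\begin{proof}
In our notation, with $X=\prod x_i$ and $Y=\prod y_i$, \cite[Corollary 6.3]{r1} reads
\begin{multline*}
\tilde Z_n(x;y;\la)=\frac{(-1)^{\binom n2}\tha(\la q^n)\tha(\ga)}{(p;p)_\infty^{2n+2}\tha(q)^{n^2}Y\tha(\la\ga q^nX/Y)}
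\frac{\prod_{i,j}y_j^2\tha(x_i/y_j)\tha(qx_i/y_j)}{\prod_{i<j}x_jy_j\tha(x_i/x_j)\tha(y_i/y_j)}\\
\times\sum_{k\in\mathbb Z}\frac{\la^kq^{nk}}{1-\ga p^k}\det_{1\leq i,j\leq n}\big(f_k(x_i/y_j)\big).
\end{multline*}
Let $x_i\to z$ and $y_j\to1$, using that $\tha(x)\sim(p;p)_\infty^2(1-x)$ as $x\to1$. This gives \eqref{ri} up to a factor independent of $\la$, $\mu$ and $\ga$. To fix that factor, let first $\mu$ and then $\la$ and $\ga$ tend to $0$.
\end{proof}

\section{The scaling functions}\label{ts}

For a finite set $A$ of numbers, let $\Delta(A)$ be the product of the positive differences of its elements. For $k\in\mathbb Z$, we define
\begin{equation}\label{tau}
\tau_k(s)=\sum_{|A|-|B|=k}(-1)^{|B|}\frac{\Delta(A)^2\Delta(B)^2}{\prod_{a\in A,\,b\in B}(a+b)^2}\prod_{a\in A}c_a\prod_{b\in B}c_b,
\end{equation}
where $A$ and $B$ run over finite sets of positive integers and
$$c_m=\frac{\Gamma(1+gm)}{\Gamma(1-gm)}\frac{(-s)^m}{m!\,(m-1)!}.$$
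Clearly, $\tau_{-k}=(-1)^k\tau_k$.

Since $|a-a'||b-b'|\leq(a+b')(a'+b)$ when $a>a'$ and $b>b'$, the fraction in \eqref{tau} is at most $1$ for $k=0$. Removing the $|k|$ smallest elements of the larger set, we see that in general it is at most $\prod a^{2|k|}\prod b^{2|k|}$. As $|c_m|\leq (C|s|)^m/m!^{2\eta}$, the series converges absolutely and $\tau_k$ is entire.

The functions $\tau_k$ will first appear in another form. Put $G(x)=\Gamma(x)/\Gamma(1-x)$. For $0\leq\nu\leq\eta$, let
\begin{equation}\label{fn}
\F_\nu(s)=\sum\det_{1\leq i,j\leq d}\left(\frac1{\al_i+\be_j+1}\right)^2\prod_{i=1}^d\frac{G(\nu+g+g\al_i)G(1-\nu+g\be_i)}{\al_i!^2\be_i!^2}(-s)^{\al_i+\be_i+1},
\end{equation}
the sum being over $d\geq0$ and integers $\al_1>\dots>\al_d\geq0$, $\be_1>\dots>\be_d\geq0$. By Cauchy's determinant and the estimates above, $\F_\nu$ is entire and depends continuously on $\nu$. We have $\F_\nu(0)=1$, and interchanging $\al$ and $\be$ gives
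\begin{equation}\label{sy}\F_{\eta-\nu}=\F_\nu.\end{equation}
Series of this kind are known as hypergeometric tau functions \cite{os}.

\begin{lemma}\label{tl}
For integers $0\leq k\leq\eta/g$,
$$\tau_k(s)=M_k(-s)^{\binom{k+1}2}\F_{gk}(s),\qquad M_k=\frac1{k!}\prod_{j=1}^k\frac{\Gamma(1+gj)}{\Gamma(1-gj)}.$$
\end{lemma}

\begin{proof}
Consider sets $S\subseteq\mathbb Z$ that differ from $\mathbb Z_{\leq0}$ in finitely many elements. Let $H(S)$ be the product of $m-m'$ over all $m>m'$ with $m\in S$, $m'\notin S$. Given any integer $l$, write the elements of $S$ above $l$ as $l+1+\al_i$, and the non-elements not above $l$ as $l-\be_j$. Sorting the pairs $(m,m')$ by their position relative to $l$ gives
\begin{equation}\label{hk}
\frac1{H(S)}=\frac{\Delta(\al)\Delta(\be)}{\prod_{i,j}(\al_i+\be_j+1)\prod_i\al_i!\prod_j\be_j!}.
\end{equation}

Put $u_m=gG(gm)(-s)^m$, and interpret $1/u_m$ as $G(1-gm)(-s)^{-m}/g$. Then $1/u_0=0$ and, for $m\geq1$,
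\begin{equation}\label{uc}u_m=(m-1)!^2c_m,\qquad 1/u_{-m}=-m!^2c_m.\end{equation}
By the case $l=0$ of \eqref{hk},
$$\tau_k=\sum_S\frac1{H(S)^2}\prod_{m\in S,\,m>0}u_m\prod_{m\notin S,\,m\leq0}\frac1{u_m},$$
where the first product has $k$ more factors than the second. Taking out the factor $u_1\dotsm u_k=M_k(-s)^{\binom{k+1}2}$ and using \eqref{hk} with $l=k$, we obtain \eqref{fn}.
\end{proof}

\begin{proposition}\label{toda}
The functions $\tau_k$ satisfy the Toda equation
$$\left(s\frac d{ds}\right)^2\log\tau_k=\frac{\tau_{k+1}\tau_{k-1}}{\tau_k^2}.$$
\end{proposition}

\begin{proof}
We use the standard argument. After multiplying by $\tau_k^2$, both sides depend continuously on the coefficients. Hence, we may assume that $c_m$ is a non-zero multiple of $s^m$ for $m\leq L$ and vanishes for $m>L$, where $L$ is large. Define $u_{\pm m}$ by \eqref{uc}, let $u_0$ be a constant and put $f=\sum_{|m|\leq L}u_m/(m+L)!^2$. By the Desnanot--Jacobi identity, the determinants
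$$\det_{0\leq i,j\leq L+k}\big((s\,d/ds)^{i+j}f\big)=\sum_{\substack{S\subseteq\{-L,\dots,L\}\\|S|=L+k+1}}\Delta(S)^2\prod_{m\in S}\frac{u_m}{(m+L)!^2}$$
satisfy the Toda equation. This remains true if they are all divided by the monomial $u_0u_{-1}\dotsm u_{-L}$. By \eqref{hk}, with $l=-L-1$ and with $l=0$, the quotient tends to $\tau_k$ as $u_0\to\infty$.
\end{proof}

\section{The scaling limit}\label{rs}

From now on, we write
$$N=2n\sin\ph,\qquad \ell=\eta^\eta g^g,\qquad \ep=\ell N^{-\eta}.$$
We can now state our main result.

\begin{theorem}\label{mt}
For all $0<\eta<1$ and $0<\ph<\pi$,
$$\lim_{n\to\infty}\frac{Z_n(\ep x,\ep y)}{W(\ep^2xy)^{n^2}Z_n(0,0)}=\tau_0(xy),$$
locally uniformly for $(x,y)\in\mathbb C^2$.
\end{theorem}

Other members of the Toda chain appear in the dependence on the dynamical parameter.

\begin{theorem}\label{kt}
For integers $0\leq k\leq\eta/g$, locally uniformly for $s\in\mathbb C$,
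$$\lim_{n\to\infty}e^{2ikgn(\pi-\ph)}\left(\frac{gN}\eta\right)^{gk^2}\ep^k\,Q_n^{(k)}(\ep^2s)=(-s)^{-\binom{k+1}2}\tau_k(s).$$
\end{theorem}

The next result describes what happens when one leaves the window in the physical direction.

\begin{theorem}\label{at}
Put $t=(\ell^2s)^{1/\eta}$ and $\kappa=\frac1{12}-\frac{\eta^2}{6g}$. There are $C,c>0$ such that
$$\tau_0(s)=Ct^{-\kappa/2}e^{-t}\big(1+O(e^{-c\sqrt t})\big),\qquad s\to+\infty.$$
\end{theorem}

Some comments are in order before we turn to the proofs.

\begin{remark}
The limit in Theorem \ref{mt} depends on the vertex weights only through $\eta$, and on $(\la,\mu)$ only through $p$. For $p=\ep^2s$ we have $t=4n^2\sin^2\ph\,p^{1/\eta}$. Thus, Theorem \ref{at} exhibits a singular contribution $-4\sin^2\ph\,p^{1/\eta}$ to the free energy per site, with a continuously varying exponent. For three-colourings, this agrees with the leading singularity of the formula conjectured in \cite{r2}. The number $\kappa$ is the exponent of $n$ in the asymptotics of the six-vertex partition function \cite{bf}.
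\end{remark}

\begin{remark}
Take $\eta=2/3$, $\ph=\pi/2$ and $s=0$. Theorem \ref{kt} gives $|Q_n^{(1)}(0)|\sim G(1/3)n^{1/3}$ and $|Q_n^{(2)}(0)|\to1$. This agrees with \cite[Theorem 8.1]{r1}, by which these quantities equal $C_n/A_n$ and $1$. Here, $A_n$ counts alternating sign matrices and $C_n$ cyclically symmetric plane partitions.
\end{remark}

\begin{remark}
This remark is heuristic and is not used below. In the Coulomb gas picture, $\la$ and $\mu$ are fugacities of opposite charges, which are effective only near the saddle point of the limit shape. One therefore expects $\tau_k$ to be a sine-Gordon partition function in a quadratic background. We conjecture that
$$\tau_k(s)=(-s)^{\binom{k+1}2}\sum_{l\geq0}M_1^{k+2l}I_{k+l,l}\,s^l,\qquad k\geq 0,$$
where the integrals
$$I_{m,l}=\frac1{m!\,l!\,\pi^{m+l}}\int_{\mathbb C^{m+l}}\left|\frac{\prod_{i<j}(x_i-x_j)\prod_{i<j}(y_i-y_j)}{\prod_{i,j}(x_i-y_j)}\right|^{4g}e^{i\re(\sum x_j^2-\sum y_j^2)}$$
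are understood by analytic continuation in $g$. Formal computations confirm this for $I_{2,0}$, $I_{2,1}$ and $I_{2,2}$, but we have no proof.
\end{remark}

\section{Meixner--Pollaczek polynomials}\label{ps}

Define real polynomials $P_j$ by
\begin{equation}\label{gf}
\sum_{j\geq0}P_j(x)y^j=(1-ye^{i\ph})^{-1/2+ix}(1-ye^{-i\ph})^{-1/2-ix}.
\end{equation}
By \cite[\S 9.7]{kls}, they are orthonormal for the probability density
$$w(x)=\frac{\sin\ph\,e^{(2\ph-\pi)x}}{\cosh\pi x},\qquad x\in\mathbb R,$$
and satisfy
\begin{equation}\label{rec}
2x\sin\ph\,P_j=(j+1)P_{j+1}-(2j+1)\cos\ph\,P_j+jP_{j-1}.
\end{equation}
They are complete in $L^2(w)$, since $w$ decays exponentially. For a bounded function $\rho$, we introduce the symmetric matrix
$$T_n(\rho)=\left(\int_{\mathbb R}\rho\,P_iP_j\,w\,dx\right)_{i,j=0}^{n-1}.$$
If $\re\rho\geq c>0$, then $\|T_n(\rho)^{-1}\|\leq1/c$. For real $\zeta\neq0$, let $v_\zeta$ be the column vector
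$$v_\zeta=N^{-|\zeta|}\big(P_j(-i\zeta)\big)_{j=0}^{n-1}.$$
Note that $v_{-\zeta}=\bar v_\zeta$.

\begin{lemma}\label{vb}
Given $\zeta_0,R>0$, there are $C$ and $n_0$ such that $\|v_\zeta\|\leq CR^{-|\zeta|}$ whenever $|\zeta|\geq\zeta_0$ and $n\geq n_0$.
\end{lemma}

\begin{proof}
Assume $\zeta\geq\zeta_0$, and let $\Phi_\zeta(y)$ be the function \eqref{gf} with $ix=\zeta$. On the circle $|y|=r=1-2R/N$, we have $|\Phi_\zeta|\leq(N/R)^{\zeta-\zeta_0}|\Phi_{\zeta_0}|$, and the mean value of $|\Phi_{\zeta_0}|^2$ is $O(N^{2\zeta_0})$. Since $r^{-2n}$ is bounded, the result follows from Parseval's formula.
\end{proof}

\begin{lemma}\label{vl}
Suppose that $\rho-1$ is a Schwartz function and $\re\rho>0$. Suppose also that $\rho=\rho_+\rho_-$, where $\rho_+^{\pm1}$ are bounded and holomorphic in the upper half-plane, and $\rho_-^{\pm1}$ in the lower half-plane. Then, for $\zeta,\zeta'>0$ and $n\to\infty$,
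\begin{align*}
v_{\pm\zeta'}^T\,T_n(\rho)^{-1}v_{\pm\zeta}&\to0,\\
v_{-\zeta'}^T\,T_n(\rho)^{-1}v_\zeta&\to\frac{e^{i(\ph-\pi/2)(\zeta-\zeta')}}{2\sin\ph\,\Gamma(\frac12+\zeta)\Gamma(\frac12+\zeta')\rho_-(-i\zeta)\rho_+(i\zeta')(\zeta+\zeta')}.
\end{align*}
\end{lemma}

\begin{proof}
Define contractions $U_n:L^2(0,\infty)\to l^2(\mathbb Z_{\geq0})$ by
$$(U_nf)_j=e^{-ij\ph}\sqrt n\int_{j/n}^{(j+1)/n}f(y)\,dy.$$
Then
\begin{equation}\label{ul}
\langle U_nf_1,U_nf_2\rangle\to\langle f_1,f_2\rangle,\qquad (U_nf_1)^TU_nf_2\to0.
\end{equation}
Indeed, it suffices to consider functions in $C_c^\infty(0,\infty)$, for which the second limit follows by summation by parts since $e^{2i\ph}\neq1$.

Let $J$ be multiplication by $x$, written in the basis $P_j$. By \eqref{rec}, if $a_j=e^{-ij\ph}b_j$, then
$$2e^{ij\ph}(Ja)_j=\cot\ph\,\big((j+1)(b_{j+1}-b_j)-j(b_j-b_{j-1})\big)-i\big((j+1)b_{j+1}-jb_{j-1}\big).$$
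Hence, $\|JU_nf-U_nAf\|=O(1/n)$ for $f\in C_c^\infty(0,\infty)$, where $A=-i(y\,d/dy+1/2)$. As $e^{iuA}f(y)=e^{u/2}f(e^uy)$, it follows that
$$e^{itJ}U_nf-U_ne^{itA}f=i\int_0^te^{i(t-u)J}(JU_n-U_nA)e^{iuA}f\,du\to0.$$
By density and Fourier inversion, $\rho(J)U_nf-U_n\rho(A)f\to0$ for all $f\in L^2$. Now let $\chi$ be the projection onto $L^2(0,1)$, which $U_n$ intertwines with the projection onto the first $n$ coordinates. Since $T_n(\rho)^{-1}$ is uniformly bounded, we conclude that
\begin{equation}\label{wh}
T_n(\rho)^{-1}U_n\chi\rho(A)f-U_nf\to0,\qquad f\in L^2(0,1).
\end{equation}

Let $e_\zeta(y)=y^{\zeta-1/2}\in L^2(0,1)$. Darboux's method, applied to \eqref{gf}, gives
$$P_j(-i\zeta)\sim\frac{(1-e^{2i\ph})^{\zeta-1/2}}{\Gamma(\frac12+\zeta)}\,j^{\zeta-1/2}e^{-ij\ph},\qquad j\to\infty,$$
and therefore
\begin{equation}\label{da}
v_\zeta-\frac{e^{i(\ph-\pi/2)(\zeta-1/2)}}{\sqrt{2\sin\ph}\,\Gamma(\frac12+\zeta)}\,U_ne_\zeta\to0.
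\end{equation}

It remains to solve $\chi\rho(A)f=e_\zeta$. The Mellin transform $\hat f(x)=\int f(y)y^{-ix-1/2}\,dy$ takes $A$ to multiplication by $x$, and $L^2(0,1)$ to the Hardy space of the upper half-plane. Moreover, $\hat e_\zeta=1/(\zeta-ix)$. A solution is
$$\hat f(x)=\frac1{\rho_-(-i\zeta)\rho_+(x)(\zeta-ix)},$$
because $\rho\hat f-\hat e_\zeta$ is then in the Hardy space of the lower half-plane. Since $\langle f,e_{\zeta'}\rangle=\hat f(i\zeta')$, the two limits with $v_\zeta$ on the right follow from \eqref{ul}--\eqref{da}. The remaining one follows by complex conjugation, with $\bar\rho$ in place of $\rho$.
\end{proof}

\section{Hankel determinants in the critical window}\label{hs}

Let $-1\leq c\leq0$. We say that $(\ga,p)$ is \emph{in the window of level} $c$ if
$$|p|\leq Mn^{-2\eta},\qquad M^{-1}\leq|\ga|\,n^{-2\eta c}\leq M.$$
Here, $M$ is an arbitrary constant. Estimates and limits in a window are uniform for fixed $M$ and $c$. We write $\|\cdot\|_1$ for the trace norm.

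If $c\notin\mathbb Z$ or $c=\si$, put
$$\rho_{c,\si}(x)=2\cosh(\pi x)\,\frac{\sin\pi(g\xi+\eta\si)}{\sin\pi\xi},\qquad \xi=c+\frac{ix}\eta.$$

\begin{lemma}\label{dl}
Let $-1\leq c\leq 0$, and assume that $c\notin\mathbb Z$ or $c=\si$. There is $K_n\neq0$, depending only on $n$, $\eta$ and $\ph$, such that
\begin{align*}
D_\si^\circ&=K_n\,q^{n(c-\si)/2}z^{nc}\det T_n(\rho_{c,\si}),\\
D_\si(\ga,p)&=K_n\,q^{n(c-\si)/2}z^{nc}\det\Big(T_n(\rho_{c,\si})+\sum_{m\in\mathbb Z\setminus\{c\}}d_m\,v_{\zeta_m}v_{\zeta_m}^T\Big).
\end{align*}
Here, $\zeta_m=\eta(m-c)$ and
$$d_m=2i\eta\sin\ph\;q^{(\si-c)/2}z^{m-c}(1-q^{m-\si})N^{2|\zeta_m|}\delta_m,\qquad\delta_m=\frac1{1-\ga p^m}-1_{m>c}.$$
In the window of level $c$ and for large $n$, we have $|d_m|\leq C^{|m|+1}$ and $\|d_mv_{\zeta_m}v_{\zeta_m}^T\|_1\leq C2^{-|m|}$, with $C$ independent of $m$, $n$ and $\si$.
\end{lemma}

\begin{proof}
We start from the Mellin--Barnes integral
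$$\frac1{1-x}=\frac i2\int_{c-i\infty}^{c+i\infty}\frac{(-x)^\xi}{\sin\pi\xi}\,d\xi,\qquad-1<c<0,\quad|\arg(-x)|<\pi.$$
The relevant branches are $(-z)^\xi=e^{i\pi\xi}z^\xi$ and $(-qz)^\xi=e^{-i\pi\xi}q^\xi z^\xi$. Thus, for $r>0$,
\begin{equation}\label{mb}
\begin{split}
f_\si^\circ(rz)&=-\int_{c-i\infty}^{c+i\infty}r^\xi z^\xi q^{(\xi-\si)/2}\frac{\sin\pi(g\xi+\eta\si)}{\sin\pi\xi}\,d\xi\\
&=\frac{q^{(c-\si)/2}z^c}{2i\eta\sin\ph}\int_{\mathbb R}r^{c+ix/\eta}\rho_{c,\si}(x)w(x)\,dx.
\end{split}
\end{equation}
This persists for $c=\si\in\{-1,0\}$, since the singularity at $\xi=\si$ is removable. By \eqref{kr}, near the unit circle we have
$$f_\si(x)-f_\si^\circ(x)=\sum_{m\neq c}x^m(1-q^{m-\si})\delta_m.$$
Consequently, for any polynomial $P$,
$$P(\partial)f_\si(z)=\frac{q^{(c-\si)/2}z^c}{2i\eta\sin\ph}\int_{\mathbb R}P\Big(c+\frac{ix}\eta\Big)\rho_{c,\si}\,w\,dx+\sum_{m\neq c}P(m)z^m(1-q^{m-\si})\delta_m.$$
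We obtain the two identities by changing basis from $\xi^j$ to $P_j(-i\eta(\xi-c))$ in the Hankel matrix. The determinant of this triangular change of basis does not depend on $c$.

In the window, $m>c$ implies $m\geq0$ and $|\ga p^m|\leq M^{m+1}n^{-2|\zeta_m|}$. Similarly, $m<c$ implies $|\ga p^m|^{-1}\leq M^{|m|+1}n^{-2|\zeta_m|}$. Hence, uniformly in $m$,
\begin{equation}\label{de}
\delta_m=(1+o(1))\cdot\begin{cases}\ga p^m,&m>c,\\-\ga^{-1}p^{-m},&m<c.\end{cases}
\end{equation}
This gives the first bound. The second follows from Lemma \ref{vb} with $R$ large.
\end{proof}

The distinguished contour is $c=\si$. For $-1\leq\si\leq0$, we write
$$\rho_\si(x)=\rho_{\si,\si}(x)=2\cosh(\pi x)\,\frac{\sin\pi(\si+igx/\eta)}{\sin\pi(\si+ix/\eta)}.$$
Since $\eta+g=1$, the function $\rho_\si-1$ is a Schwartz function. The identity
$$\re\frac{\sin\pi(\si+igy)}{\sin\pi(\si+iy)}=\frac{\sin^2\pi\si\cosh\pi gy\cosh\pi y+\cos^2\pi\si\sinh\pi gy\sinh\pi y}{\sin^2\pi\si\cosh^2\pi y+\cos^2\pi\si\sinh^2\pi y}$$
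shows that $\re\rho_\si$ lies between the positive functions $\rho_0$ and $\rho_{-1/2}$. Therefore, with positive constants independent of $\si$,
\begin{equation}\label{sec}
\re\rho_\si\geq C^{-1},\qquad|\rho_\si(x)^{-1}-1|\leq Ce^{-c_0|x|}.
\end{equation}

To factor $\rho_\si$, put
$$r_a(\xi)=\frac{\sqrt{2\pi}\,g^{a-1/2}\ell^\xi\,\Gamma(a+\xi)}{\Gamma(\frac12+\eta\xi)\Gamma(a+g\xi)},\qquad0\leq a\leq1.$$
In the half-plane $\re\xi\geq0$, this function is holomorphic and non-zero, and by Stirling's formula it tends to $1$ at infinity. The reflection formula shows that Lemma \ref{vl} applies to $\rho_\si$, with
\begin{equation}\label{fa}
\rho_-(-i\eta\xi)=r_{1+\si}(\xi),\qquad\rho_+(i\eta\xi)=r_{-\si}(\xi).
\end{equation}

\begin{proposition}\label{dp}
Let $-1\leq\si\leq0$, $\nu=-\eta\si$ and $p=\ep^2s$. In the window of level $\si$,
$$D_\si(\ga,p)/D_\si^\circ=\F_\nu(s)+o(1).$$
\end{proposition}

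\begin{proof}
Put $T=T_n(\rho_\si)$. By Lemma \ref{dl}, the quotient is $\det(1+T^{-1}\sum_md_mv_{\zeta_m}v_{\zeta_m}^T)$. Recall that
$$|\det(1+X)-\det(1+Y)|\leq\|X-Y\|_1\,e^{1+\|X\|_1+\|Y\|_1}.$$
Restricting the sum to $|m|\leq L$ thus causes an error $O(2^{-L})$, uniformly for large $n$. The truncated determinant equals
$$\det\Big(1+\big(d_m\,v_{\zeta_m}^TT^{-1}v_{\zeta_{m'}}\big)_{|m|,|m'|\leq L}\Big),$$
which we expand in principal minors. Write the indices above $\si$ as $m=\be$ and those below as $m=-1-\al$. By Lemma \ref{vl}, entries with both indices on the same side tend to $0$. Hence, a minor is $o(1)$ unless it has the same number $d$ of indices on each side. In that case, as $T$ is symmetric, it equals
$$(-1)^d\det\left(\frac1{\al_i+\be_j+1}\right)^2\prod_{i=1}^dE(\al_i,\be_i)+o(1),$$
where, with $\zeta=\eta(\be-\si)$ and $\zeta'=\eta(\al+1+\si)$,
$$E(\al,\be)=d_\be\,d_{-1-\al}\left(\frac{e^{i(\ph-\pi/2)(\zeta-\zeta')}}{2\eta\sin\ph\,\Gamma(\frac12+\zeta)\Gamma(\frac12+\zeta')\rho_-(-i\zeta)\rho_+(i\zeta')}\right)^2.$$

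For $c=\si$, we have $d_m=4\eta\sin\ph\,e^{i(\pi-2\ph)\zeta_m}\sin(\pi\zeta_m)N^{2|\zeta_m|}\delta_m$. Inserting \eqref{de} and \eqref{fa}, we find that $\ga$ cancels and
$$E(\al,\be)=s^{\al+\be+1}\frac{\sin\pi\zeta\,\sin\pi\zeta'}{\pi^2}\,\frac{\Gamma(\nu+g+g\al)^2\,\Gamma(1-\nu+g\be)^2}{\al!^2\be!^2}+o(1).$$
Finally, $\sin\pi\zeta'=(-1)^\al\sin\pi(\nu+g+g\al)$ and $\sin\pi\zeta=(-1)^\be\sin\pi(1-\nu+g\be)$. By the reflection formula, the minors converge to the terms of \eqref{fn}. When $\si$ is an integer, the missing index $m=\si$ corresponds to terms with the factor $G(1)=0$. Letting $L\to\infty$ completes the proof.
\end{proof}

\begin{corollary}\label{qc}
For integers $0\leq k\leq\eta/g$, locally uniformly in $s$,
$$Q_n^{(k)}(\ep^2s)=e^{-2ikgn(\pi-\ph)}\frac{\det T_n(\rho_{-gk/\eta})}{\det T_n(\rho_0)}\big(\F_{gk}(s)+o(1)\big).$$
\end{corollary}

\begin{proof}
Put $\si=-gk/\eta=k-k/\eta$, so that $D_k=D_\si$. By \eqref{tp}, the coefficient of $\la^k$ in \eqref{ri}, for fixed $p$, is
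$$\sum_{j\in\mathbb Z}(-\ga q^nz^n)^jp^{\binom j2}Q_n^{(k-j)}(p)=\frac{q^{nk}\tha(\ga)}{(p;p)_\infty(1-\ga p^k)}\frac{D_\si(\ga,p)}{D_0^\circ}.$$
Take the mean value over the circle $|\ga|=n^{2\eta\si}$. On the left we obtain $Q_n^{(k)}(p)$. The function $\tha(\ga)/(1-\ga p^k)$ is bounded on the circle, with mean value $1+O(p)$. The result now follows from Proposition \ref{dp} and Lemma \ref{dl}, since $q^{k}z^{\si}=e^{-2ikg(\pi-\ph)}$.
\end{proof}

\begin{corollary}\label{ff}
If $\eta=1/2$, then $\F_0(s)=e^{-s^2/16}$.
\end{corollary}

\begin{proof}
For $q=-1$, the homogeneous case of \cite[Proposition 9.1]{r1} is
$$\frac{Z_n(\la,\mu)}{Z_n(0,0)}=\frac{\tha((-1)^{n+1}\la z^{-n})}{\tha((-1)^{n+1}\la)},$$
which tends to $1$ as $\la,\mu\to0$, uniformly in $n$. Moreover, $\log W(p)=4p^2\sin^2\ph+O(p^4)$ and $\ep^2=1/(4N)$. Hence, $Q_n(\ep x,\ep y)\to e^{-x^2y^2/16}$ locally uniformly. Compare with the case $k=0$ of Corollary \ref{qc}.
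\end{proof}

\section{Leaving the window}\label{ls}

We proceed to determine the behaviour of $\F_\nu$ at $+\infty$. The same argument gives the asymptotics of $\det T_n(\rho_\si)$, which is needed for the other two theorems.

For $0<h\leq1$, let $\Lambda=h(\mathbb Z+\frac12)$, and consider the Hilbert space with norm $\|f\|_h^2=h\sum_{x\in\Lambda}|f(x)|^2w(x)$. Let $\Pi$ be the orthogonal projection onto polynomials of degree less than $n$, and put $\Pi'=1-\Pi$. We write $1_{x_0}$ for the indicator function of $x_0\in\Lambda$.

\begin{lemma}\label{hl}
Suppose that $t=N^2e^{-2\pi/h}\geq1$. For each small $\delta>0$ there are $C,c>0$, independent of $n$, $h$ and $x_0$, such that
$$\frac{\|\Pi'1_{x_0}\|_h^2}{\|1_{x_0}\|_h^2}\leq Ch\,e^{2\delta|x_0|}e^{-c\sqrt t}.$$
\end{lemma}

\begin{proof}
The function $y(u)=\sinh(u/2)/\sinh(u/2-i\ph)$ maps the strip $\ph-\pi<\im u<\ph$ onto the unit disc. In this strip, \eqref{gf} can be written
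$$e^{iux}=\hat w(u)\sum_{j\geq0}y(u)^jP_j(x),\qquad\hat w(u)=\int_{\mathbb R}e^{iux}w\,dx=\frac{\sin\ph}{\sin(\ph+iu/2)}.$$
Fix $0<\psi<\pi$ and let $u=v+i(\ph-\psi)$ with $v$ real. Then
$$|y(u)|^2=1-\frac{2\sin\ph\sin\psi}{\cosh v-\cos(\ph+\psi)}\leq\exp(-ce^{-|v|}).$$

Let $E_u(x)=\hat w(u)\sum_{j\geq n}y(u)^jP_j(x)$. By orthonormality,
$$\int_{\mathbb R}E_u(x)e^{iu'x}w(x)\,dx=y(u)^ny(u')^n\,\hat w(u+u')$$
for $u'$ in the strip. By continuity this extends to its boundary, where $|y(u')|=1$. Thus, the two Schwartz functions $f_1=E_uwe^{-\ph x}$ and $f_2=E_uwe^{(\pi-\ph)x}$ have Fourier transforms satisfying $|\hat f_i(v')|\leq C|y(u)|^ne^{-|v+v'|/2}$. The formulas of Poisson and Parseval give
$$h\sum_{x\in\Lambda}|f_i(x)|^2=\frac1{2\pi}\int_0^{2\pi/h}\Big|\sum_{j\in\mathbb Z}(-1)^j\hat f_i(v'+2\pi j/h)\Big|^2dv'\leq C|y(u)|^{2n}.$$
Since $|f_1|^2+|f_2|^2=2\sin\ph\,|E_u|^2w$, we obtain
$$\|\Pi'e^{iux}\|_h\leq\|E_u\|_h\leq C\exp(-cNe^{-|v|}).$$

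For $x\in\Lambda$, we have $1_{x_0}(x)=\frac h{2\pi}\int_{-\pi/h}^{\pi/h}e^{iu(x-x_0)}\,dv$. As $Ne^{-\pi/h}=\sqrt t\geq1$, it follows that $\|\Pi'1_{x_0}\|_h\leq Che^{(\ph-\psi)x_0}e^{-c\sqrt t}$. Squaring and dividing by $hw(x_0)$ gives the bound
$$Ch\,e^{(\pi-2\psi)x_0}\cosh(\pi x_0)\,e^{-2c\sqrt t}.$$
We choose $\psi=\pi-\delta$ if $x_0>0$ and $\psi=\delta$ if $x_0<0$.
\end{proof}

\begin{proposition}\label{ap}
Let $-1\leq\si\leq0$, $\nu=-\eta\si$ and $\kappa(\nu)=\kappa+\nu(\eta-\nu)/g$. There is $a(\nu)>0$ such that, with $t=(\ell^2s)^{1/\eta}$,
\begin{align*}
\det T_n(\rho_\si)&\sim N^{\kappa(\nu)}/a(\nu),&&n\to\infty,\\
\F_\nu(s)&=a(\nu)\,t^{-\kappa(\nu)/2}e^{-t}\big(1+O(e^{-c\sqrt t})\big),&&s\to+\infty.
\end{align*}
\end{proposition}

\begin{proof}
Fix $s>0$ with $t\geq1$. Put $p=\ep^2s$, $\ga=-p^{-\si}$ and $h=2\pi\eta/\log(1/p)$. Then $(\ga,p)$ is in the window of level $\si$, and $t=N^2e^{-2\pi/h}$.

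Assume first that $-1<\si<0$. Interchanging $x$ and $\ga$ in \eqref{kr} gives $f_\si(x)=\sum_j\ga^jf_\si^\circ(p^jx)$. We insert \eqref{mb} with $c=\si$, and note that $\ga^jp^{j(\si+ix/\eta)}=(-1)^je^{-2\pi ijx/h}$. By Poisson summation, $f_\si(rz)$ is given by the last member of \eqref{mb}, with the integral replaced by $h\sum_{x\in\Lambda}$. By continuity, this holds also for $\si\in\{-1,0\}$. Let $T_n^h$ be defined as $T_n$, with the same replacement. Proposition \ref{dp} then says that
\begin{equation}\label{l1}
\det T_n^h(\rho_\si)/\det T_n(\rho_\si)\to\F_\nu(s).
\end{equation}
The matrix $T_n^h(1)$ depends only on $n$, $\ph$ and $t$. For $\eta=1/2$, we have $\rho_0=1$ and $t=s^2/16$. Hence, by \eqref{l1} and Corollary \ref{ff},
\begin{equation}\label{l2}\det T_n^h(1)\to e^{-t}.\end{equation}

Next, view $\rho_\si$ as a multiplication operator on $\Lambda$. Taking Fredholm determinants in $\rho_\si\Pi+\Pi'=\rho_\si(\Pi+\rho_\si^{-1}\Pi')$, we get
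\begin{equation}\label{l3}
\frac{\det T_n^h(\rho_\si)}{\det T_n^h(1)}=\det\big(1+\Pi'(\rho_\si^{-1}-1)\Pi'\big)\prod_{x\in\Lambda}\rho_\si(x).
\end{equation}
By \eqref{sec} and Lemma \ref{hl} with $2\delta<c_0$,
$$\|\Pi'(\rho_\si^{-1}-1)\Pi'\|_1\leq\sum_{x\in\Lambda}|\rho_\si(x)^{-1}-1|\,\frac{\|\Pi'1_x\|_h^2}{\|1_x\|_h^2}\leq Ce^{-c\sqrt t}.$$
Thus, as soon as $h\leq1$, the determinant on the right of \eqref{l3} is $1+R_n(t)$, where $|R_n(t)|\leq Ce^{-c\sqrt t}$ with constants independent of $n$, $t$ and $\si$.

The product in \eqref{l3} is positive, since $\rho_\si(-x)=\overline{\rho_\si(x)}$. As $\log|\rho_\si|$ is a Schwartz function, the logarithm of the product is $h^{-1}\int\log|\rho_\si|\,dx+o(1)$. From
$$\int_{\mathbb R}\big(\log|2\sin\pi(\si+iy)|-\pi|y|\big)\,dy=-\sum_{j\geq1}\frac{\cos2\pi j\si}{\pi j^2}=-\pi\left(\si^2+\si+\frac16\right),$$
we find that $\int\log|\rho_\si|\,dx=\pi\kappa(\nu)$. The product is therefore asymptotic to $(N/\sqrt t)^{\kappa(\nu)}$.

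Put $a_n=N^{\kappa(\nu)}/\det T_n(\rho_\si)$. Combining \eqref{l1}--\eqref{l3} gives
$$\lim_{n\to\infty}a_n\big(1+R_n(t)\big)=t^{\kappa(\nu)/2}e^t\F_\nu(s),\qquad t\geq1.$$
Choosing one large $t$ shows that $a_n$ is bounded. Any two of its limit points then differ by $O(e^{-c\sqrt t})$ for all $t$, so $a_n$ has a limit $a(\nu)$. This proves the formula for $\F_\nu$, with an error term that is uniform in $\nu$. Since the entire function $\F_\nu$ does not vanish identically, $a(\nu)\neq0$, and the formula for $\det T_n(\rho_\si)$ follows.

Finally, $a(\nu)$ is real because $\F_\nu(s)$ is. For one sufficiently large $s$, the number $\F_\nu(s)$ is non-zero and has the sign of $a(\nu)$ for all $\nu$. By continuity this sign is constant, and it is positive for $\nu=0$ since $\rho_0>0$.
\end{proof}

Since $\tau_0=\F_0$, Theorem \ref{at} is the case $\nu=0$ of Proposition \ref{ap}.

\begin{proof}[Proof of Theorem \ref{kt}]
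By Lemma \ref{tl} and Proposition \ref{ap}, if $0\leq k\leq\eta/g$ and $s\to+\infty$, then $\log|\tau_k|\sim-t$ and
$$|\tau_k|/\tau_0\sim b_k\,t^{k^2/2},\qquad b_k=M_k\,\ell^{-k(k+1)}a(gk)/a(0).$$
Put $b_{-1}=b_1$. For $0\leq k\leq\eta/g-1$, Proposition \ref{toda} gives
$$\left(t\frac d{dt}\right)^2\log|\tau_k|\sim-\eta^2\,\frac{b_{k+1}b_{k-1}}{b_k^2}\,t.$$
Integrating twice, we conclude that $\eta^2b_{k+1}b_{k-1}=b_k^2$. As $b_0=1$, it follows that $b_k=\eta^{-k^2}$. Therefore,
$$\frac{\det T_n(\rho_{-gk/\eta})}{\det T_n(\rho_0)}\sim\frac{a(0)}{a(gk)}N^{\eta k-gk^2}=M_k\,\ep^{-k}\left(\frac\eta{gN}\right)^{gk^2}.$$
It remains to apply Corollary \ref{qc} and Lemma \ref{tl}.
\end{proof}

\section{Proof of the main theorem}\label{es}

We already know that $Q_n^{(0)}(\ep^2s)\to\tau_0(s)$. To show that the rest of the Laurent series is negligible, we need a bound for all the determinants in \eqref{ri} with one and the same $\ga$. Put $\delta=\min(g,\eta/2)$.

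\begin{lemma}\label{bl}
In the window of level $-1/2$, for large $n$ and all integers $k\geq0$,
$$|D_k(\ga,p)|+|D_{-1-k}(\ga,p)|\leq Cn^{(\eta-\delta)k}|D_0^\circ|,$$
with $C$ independent of $n$ and $k$.
\end{lemma}

\begin{proof}
We use Lemma \ref{dl} with $c=-1/2$. Put $\rho=\rho_{-1/2}$, so that $1\leq\rho\leq2$. For any real $\si$,
$$\rho_{-1/2,\si}(x)=\rho(x)\big(\cos\vartheta_\si-i\sin\vartheta_\si\tanh(\pi gx/\eta)\big),\qquad\vartheta_\si=\pi\eta\left(\si+\tfrac12\right).$$
The matrix $V=T_n(\rho)^{-1/2}\,T_n\big(\rho\tanh(\pi gx/\eta)\big)\,T_n(\rho)^{-1/2}$ is a real symmetric contraction. With $B_\si=\cos\vartheta_\si-iV\sin\vartheta_\si$, we have
$$|D_\si^\circ|=|K_n|\det T_n(\rho)\,|\det B_\si|,\qquad|D_\si(\ga,p)|=|K_n|\det T_n(\rho)\,|\det(B_\si+X_\si)|,$$
where $\|X_\si\|_1\leq C$ uniformly in $\si$. The matrices $B_\si$ are normal and commute, and
\begin{equation}\label{bb}B_\si^\ast B_\si=1-(1-V^2)\sin^2\vartheta_\si.\end{equation}

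Let $\si=k$ or $\si=-1-k$, so that $\vartheta_\si\equiv\pm\pi(\eta/2-gk)$ modulo $\pi$. Put $\nu=\min(gk,\eta/2)$ and $\si'=-\nu/\eta$. Then $\vartheta_{\si'}=\pi(\eta/2-\nu)$, whence $|\sin\vartheta_{\si'}|\leq|\sin\vartheta_\si|$. By \eqref{bb}, $\|B_{\si'}^{-1}\|\leq1/\cos(\pi\eta/2)$ and $\|B_{\si'}^{-1}B_\si\|\leq1$.

If $\|Y\|\leq1$, then $|\det(Y+X)|\leq e^{\|X\|_1}$. This is Hadamard's inequality in an orthonormal basis of eigenvectors of $X^\ast X$. Applying it to $B_{\si'}^{-1}(B_\si+X_\si)$ gives $|D_\si(\ga,p)|\leq C|D_{\si'}^\circ|$. Since $\nu$ takes only finitely many values, Lemma \ref{dl} and Proposition \ref{ap} give
$$|D_{\si'}^\circ|\leq Cn^{\nu(\eta-\nu)/g}|D_0^\circ|.$$
The exponent vanishes for $k=0$. For $k\geq1$, we have $\nu/g\leq k$ and $\nu\geq\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt}]
Fix $R>0$ and consider \eqref{ri} for
$$|\ga|=\ep,\qquad|\la|=R\ep n^{\pm\delta/2},\qquad|\mu|=R\ep n^{\mp\delta/2}.$$
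Then $(\ga,p)$ is in the window of level $-1/2$. For $k\geq0$ and large $n$,
$$\left|\frac{\la^k}{1-\ga p^k}\right|\leq2|\la|^k,\qquad\left|\frac{\la^{-1-k}}{1-\ga p^{-1-k}}\right|\leq2\left|\frac\mu\ga\right||\mu|^k.$$
By Lemma \ref{bl}, the right-hand side of \eqref{ri} is dominated by geometric series of ratio $O(n^{-\delta/2})$, and is $O(1+|\mu/\ga|)$. On the left,
$$\tha(\la\ga q^nz^n)=\left(1-\frac\mu{\ga q^nz^n}\right)(1+o(1)),$$
where $|\mu/\ga|$ tends to either $0$ or $\infty$. Thus, for both choices of sign, $Q_n(\la,\mu)$ is bounded independently of $n$.

By Cauchy's estimates, the coefficient of $x^iy^j$ in $Q_n(\ep x,\ep y)$ is at most $CR^{-i-j}n^{-\delta|i-j|/2}$ in modulus. The terms with $i=j$ add up to $Q_n^{(0)}(\ep^2xy)$. Hence, for $|x|,|y|\leq R/2$,
$$Q_n(\ep x,\ep y)=Q_n^{(0)}(\ep^2xy)+O(n^{-\delta/2}),$$
which tends to $\tau_0(xy)$ by Corollary \ref{qc}. Since $R$ is arbitrary and $\tha(\la q^n)\to1$, the theorem follows.
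\end{proof}

\section{Three-colourings}\label{cs}

We now take $\eta=2/3$ and $\ph=\pi/2$, so that $z=q=\om^2$ and $\ep=n^{-2/3}/3$. Reduction modulo $3$ identifies the states with the colourings from the introduction. We write $\mathbb E$ for the average over all states.

\begin{corollary}\label{mgc}
The limit \eqref{mg} holds locally uniformly for $(x,y)\in\mathbb C^2$.
\end{corollary}

\begin{proof}
We first rewrite the weights as in \cite[\S 8]{r1}. Put $\tha_j=\tha(\la q^j)$ and $\Theta=\tha_0\tha_1\tha_2$. At $\la=\mu=0$, all states have the same weight. Since $\tha(q^2)=-q^2\tha(q)$, the weight of a block, divided by its value at the origin, is $\tha_{-c-d}/\tha_a=\Theta/(\tha_a\tha_c\tha_d)$. Let $t_j=\Theta/\tha_j^3$. Counting how often each entry occurs as $a$, $c$ or $d$ gives
$$\frac{Z_n(\la,\mu)}{Z_n(0,0)}=\frac{\tha_0^4(\tha_1\dotsm\tha_{n-1})^6\tha_n^5}{\Theta^{2n+1}}\,\mathbb E\big(t_0^{k_0}t_1^{k_1}t_2^{k_2}\big).$$
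The prefactor depends on $n$ only modulo $3$, and tends to $1$ as $\la,\mu\to0$.

As $t_0t_1t_2=1$, we can write $\log t_j=\al q^j+\be q^{-j}$, and then the average is $\mathbb E\exp(\al\bar S_n+\be S_n)$. Let $O_j$ denote power series without terms of degree less than $j$. The expansion
$$\log\tha_j=-\sum_{m\geq1}\frac{\la^mq^{jm}+\mu^mq^{-jm}}{m(1-p^m)}$$
gives $\al=3\la+\frac32\mu^2+O_3$ and $\be=3\mu+\frac32\la^2+O_3$. Thus, $(\al,\be)$ are local coordinates, and
$$p=\frac{\al\be}9-\frac{\al^3+\be^3}{54}+O_4.$$
Choose $\al=yn^{-2/3}$ and $\be=xn^{-2/3}$. Then $\la/\ep\to y$ and $\mu/\ep\to x$. Since $\log W(p)=3p+O(p^2)$,
$$n^2\log W(p)=\frac{n^{2/3}xy}3-\frac{x^3+y^3}{18}+O(n^{-2/3}).$$
The result now follows from Theorem \ref{mt}.
\end{proof}

In the terminology of \cite{jkn}, this is a mod-Gaussian limit theorem. Taking $x$ and $y$ of order $n^{-1/3}$, we see that $S_n/n$ converges in law to a centred, rotation invariant complex Gaussian variable of variance $1/3$. The phase transition is visible in the higher cumulants. For $j\geq2$, the joint cumulant of $j$ copies of $S_n$ and $j$ copies of $\bar S_n$, divided by $j!^2n^{4j/3}$, converges to the coefficient of $s^j$ in $\log\tau_0(s)$. For instance, when $j=2$ the cumulant is asymptotic to
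$$-\frac{\Gamma(1/3)^2}{9\,\Gamma(2/3)^2}\,n^{8/3}.$$

Whenever $1/g$ is an integer, the symmetry \eqref{sy} reduces the Toda equation to a finite system. For three-colourings, we obtain the radial sinh-Gordon form of Painlev\'e III.

\begin{corollary}
Let $\eta=2/3$, $r=8s^{3/4}/\sqrt{27}$ and $e^\psi=3s^{-3/2}\tau_1^2/\tau_0^2$. Then, wherever $\tau_0\tau_1\neq0$,
$$\frac{d^2\psi}{dr^2}+\frac1r\frac{d\psi}{dr}=\sinh\psi,\qquad\left(r\frac d{dr}\right)^2\log\tau_0=-\frac{r^2}4e^\psi.$$
Moreover, $\psi\to0$ as $r\to+\infty$, and
$$e^{\psi/2}\sim\frac{\Gamma(1/3)}{2\,\Gamma(2/3)}\,r^{1/3},\qquad r\to0^+.$$
\end{corollary}

\begin{proof}
We have $M_2=1/9$, so Lemma \ref{tl} and \eqref{sy} give $\tau_2=-s^3\tau_0/9$. Since also $\tau_{-1}=-\tau_1$, the cases $k=0$ and $k=1$ of Proposition \ref{toda} read
$$\left(s\frac d{ds}\right)^2\log\tau_0=-\frac{s^{3/2}}3e^\psi,\qquad\left(s\frac d{ds}\right)^2\log\tau_1=-\frac{s^{3/2}}3e^{-\psi}.$$
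These are equivalent to the stated equations. By the proof of Theorem \ref{kt}, $\tau_1^2/\tau_0^2\sim t/\eta^2=s^{3/2}/3$ as $s\to+\infty$. The behaviour at $0$ follows from $\tau_1\sim-M_1s$.
\end{proof}

Thus, $\psi$ belongs to the family of decaying solutions studied by McCoy, Tracy and Wu \cite{mtw}, and the constant at $r=0$ agrees with their connection formula.

\end{document}
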